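\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}

\begin{document}

\title[Normal subgroups of graph products]{On finitely generated normal subgroups of graph products of groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Schreier, a free group has no nontrivial finitely generated normal subgroup of infinite index. Casals-Ruiz and Lopez de Gamiz Zearra found the counterpart of this fact for right-angled Artin groups and graph products: under a necessary condition on the central vertex groups, the quotient by a finitely generated full normal subgroup is abelian-by-finite and finite-by-abelian.

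In this note we derive their theorem directly from the defining relations of a graph product. The proof needs no trees, no hyperbolic or WPD elements and no normal form theorem. The only result it quotes is Schur's theorem on groups whose centre has finite index.
\end{abstract}

\maketitle

\section{Introduction}

Schreier proved in \cite{Schreier} that a finitely generated normal subgroup of a free group is either trivial or of finite index, and Baumslag obtained the same dichotomy for free products (see \cite{Baumslag}). It fails for right-angled Artin groups (RAAGs), many of which map onto $\mathbb Z$ with finitely generated kernel. Casals-Ruiz and Lopez de Gamiz Zearra showed in \cite{CL} what takes its place, for RAAGs and for graph products in general. The purpose of this note is to give a short and elementary proof of their result.

Let $\G$ be the graph product of nontrivial groups $G_v$, not necessarily finitely generated, over a finite simplicial graph $\Gamma$. Write $\Gamma$ as the join of graphs $\Gamma_1,\dots,\Gamma_k$, none of which is itself a join, so that $\G=\G(\Gamma_1)\times\dots\times\G(\Gamma_k)$. A subgroup is \emph{full} if it meets every $\G(\Gamma_i)$ nontrivially. A vertex $v$, or its group $G_v$, is \emph{central} if $v$ is adjacent to all the other vertices.

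\begin{thmmain}[\cite{CL}]
Let $N$ be a finitely generated full normal subgroup of $\G$. Suppose that every proper quotient of every central vertex group is abelian-by-finite and finite-by-abelian. Then $\G/N$ is abelian-by-finite and finite-by-abelian.
\end{thmmain}

The difficulty is to show that $N\G(lk(v))$ has finite index in $\G$ for each non-central vertex $v$. In \cite{CL} this is done on the Bass--Serre tree of a splitting over $\G(lk(v))$. The WPD elements of Minasyan and Osin \cite{MinasyanOsin} are used to show that $N$ fixes no vertex. Hence $N$ contains a hyperbolic element and acts minimally, and a result of Bass \cite{Bass} shows that the quotient graph is finite. The later variants that we know of also rest on splittings and their trees: see \cite{KZ} for pro-$\mathcal C$ groups, \cite{LM} for certain Artin groups, and \cite[Proposition 7.1]{LBR} for commensurated subgroups of graph products of finite groups. The first appeal could be avoided by checking that $N\not\leq\G(lk(v))$ and quoting the double coset theorem of Karrass and Solitar for amalgamated products (see \cite{KS70}), but this leaves the work to their subgroup theorem.

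We replace all of this by one function $\pi_v\colon\G\to G_v$, which reads off the $G_v$-letter with which an element begins. The argument has two steps.
\begin{enumerate}[(1)]
\item If $\pi_v$ is constant on one coset of a normal subgroup $N$, then it is constant on all of them, and this is impossible when $N$ is full. So every coset contains an element that begins with a $G_v$-letter and an element that does not.
\item A path between these two elements must pass through $\G(lk(v))$. If $N$ is finitely generated, the path can be chosen to stay uniformly close to the coset, and the finiteness of the index follows.
\end{enumerate}

The function $\pi_v$ is well known. It can be defined from Green's normal form \cite{Green}, and it is the projection onto the clique $G_v$ in the quasi-median Cayley graph studied by Genevois \cite{Genevois}. We define it instead by a formula in the style of a Fox derivative \cite{Fox}, which makes both theories unnecessary. Step (2) is a familiar type of argument from the theory of ends (see, for instance, \cite{Scott}). The final passage from link subgroups to the centre of the quotient, and then to Schur's theorem, is taken from \cite{CL}. The contribution of this note is Step (1), which we have not seen elsewhere, and the resulting proof.

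\section{Graph products}

We first fix notation. For an induced subgraph $\Delta$ of $\Gamma$, let $\G(\Delta)$ be the subgroup generated by the $G_u$ with $u\in\Delta$. The \emph{link} $lk(v)$ is spanned by the neighbours of $v$, and the \emph{star} $st(v)$ by $v$ and its neighbours. Thus $\G(st(v))=G_v\,\G(lk(v))$, and the two factors commute.

A \emph{letter} is a nontrivial element of a vertex group. By the definition of $\G$, two words in the letters represent the same element exactly when they are related by the following moves and their inverses:
\begin{itemize}
\item replace two consecutive letters of the same vertex group by their product, omitting it if it is trivial;
\item swap two consecutive letters whose vertices are adjacent.
\end{itemize}
Erasing the letters whose vertices lie outside $\Delta$ respects these moves, so it defines a retraction $\G\to\G(\Delta)$. In particular,
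\begin{equation}\label{eq:short}
\text{a shortest word for an element of $\G(\Delta)$ only involves vertices of $\Delta$.}
\end{equation}

\begin{definition}
Let $v$ be a vertex. In a word $s_1\cdots s_m$, the letter $s_i$ is \emph{$v$-initial} if $s_i\in G_v$ and $s_1\cdots s_{i-1}\in\G(st(v))$. We define $\pi_v(s_1\cdots s_m)\in G_v$ to be the product of the $v$-initial letters, from left to right.
\end{definition}

This product only depends on the element represented by the word. Indeed, apply a move to consecutive letters $s,t$ that follow a prefix $p$. The status of the other letters does not change. If neither $s$ nor $t$ lies in $G_v$, the pair contributes nothing before or after the move. Otherwise both lie in $\G(st(v))$. Then, before and after the move, the pair contributes the product of its $G_v$-letters if $p\in\G(st(v))$, and nothing if $p\notin\G(st(v))$. We therefore have a map $\pi_v\colon\G\to G_v$ with $\pi_v(1)=1$.

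\begin{lemma}\label{lem:pi}
Let $g\in\G$ and let $v$ be a vertex.
\begin{enumerate}[\upshape(a)]
\item If $t\in G_v$, then $\pi_v(tg)=t\,\pi_v(g)$.
\item If $s$ is a letter and $\pi_v(gs)\neq\pi_v(g)$, then $s\in G_v$ and $g\in\pi_v(g)\,\G(lk(v))$.
\item If $w\notin st(v)$, then $\pi_v(g)=1$ or $\pi_w(g)=1$.
\item If $1\neq g\in\G(\Delta)$, then $\pi_u(g)\neq1$ for some $u\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $tp\in\G(st(v))$ if and only if $p\in\G(st(v))$. In (b), the last letter $s$ has to be $v$-initial. So $s\in G_v$ and $g=tc$ with $t\in G_v$ and $c\in\G(lk(v))$, and (a) gives $\pi_v(g)=t\,\pi_v(c)=t$.

For (c) and (d), take a shortest word $s_1\cdots s_m$ for $g$. By \eqref{eq:short}, for any vertex $u$, the letters that precede a $u$-initial letter all come from $st(u)$. Hence a $v$-initial letter and a $w$-initial letter cannot both occur, which is (c). In (d), we have $s_1\in G_u$ for some $u\in\Delta$. No later letter is $u$-initial, since the $G_u$-letters up to that point could be merged, shortening the word. So $\pi_u(g)=s_1\neq1$.
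\end{proof}

The following is the key observation. It does not require finite generation.

\begin{proposition}\label{prop:nonconstant}
If $N$ is a full normal subgroup of $\G$, then no $\pi_v$ is constant on any coset of $N$.
\end{proposition}

\begin{proof}
Let $S$ be the set of vertices $v$ such that $\pi_v$ is constant on some coset of $N$.

We claim that for $v\in S$ the map $\pi_v$ is constant on every coset. It is enough to show that if it is constant on a coset $K$ and $s$ is a letter, then it is constant on $Ks$. This is clear if $\pi_v(gs)=\pi_v(g)$ for all $g\in K$. If not, Lemma \ref{lem:pi}(b) shows that $s\in G_v$ and that some $g\in K$ lies in $\G(st(v))$. Then $t=gsg^{-1}$ belongs to $G_v$ and
\[
Ks=gsN=tgN=tK,
\]
so the claim follows from Lemma \ref{lem:pi}(a).

Now let $v\in S$ and $1\neq t\in G_v$. By the claim, $\pi_v$ takes the constant value $t$ on $tN$. For $w\notin st(v)$, Lemma \ref{lem:pi}(c) shows that $\pi_w$ is identically $1$ on $tN$, so $w\in S$. Thus each vertex in $S$ is adjacent to each vertex outside $S$.

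If $S$ is nonempty, it therefore contains some $\Gamma_i$. By the claim, $\pi_u$ is identically $1$ on $N$ for all $u\in\Gamma_i$. Lemma \ref{lem:pi}(d) then gives $N\cap\G(\Gamma_i)=1$, which is impossible as $N$ is full.
\end{proof}

\begin{proposition}\label{prop:index}
If $N$ is a finitely generated full normal subgroup of $\G$ and $v$ is not central, then $N\G(lk(v))$ has finite index in $\G$.
\end{proposition}

\begin{proof}
Fix finitely many words that represent generators of $N$ and their inverses. Let $P$ be the finite set of elements represented by their proper prefixes, including the empty one. Fix also a vertex $w\notin st(v)$.

Let $g\in\G$. By Proposition \ref{prop:nonconstant}, there are $x,y\in gN$ with $\pi_w(x)\neq1$ and $\pi_v(y)\neq1$. By Lemma \ref{lem:pi}(c), $\pi_v(x)=1$. Spell $x^{-1}y\in N$ as a concatenation of the fixed words, and go from $x$ to $y$ by multiplying on the right by one letter at a time. We never leave $gNP$, and at some step we pass from an element $z$ with $\pi_v(z)=1$ to an element $zs$ with $\pi_v(zs)\neq1$. By Lemma \ref{lem:pi}(b), $z\in\G(lk(v))$.

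Hence $gNP$ meets $\G(lk(v))$, that is, $g\in N\G(lk(v))P^{-1}$. So the index is at most $|P|$.
\end{proof}

We can now deduce the main result. We use Schur's theorem \cite{Schur}: \emph{if the centre of a group has finite index, then its commutator subgroup is finite.}

\begin{theorem}\label{thm:main}
Let $N$ be a finitely generated full normal subgroup of $\G$. Suppose that every proper quotient of every central vertex group is abelian-by-finite and finite-by-abelian. Then $\G/N$ is abelian-by-finite and finite-by-abelian.
\end{theorem}

\begin{proof}
Let $Z$ be the set of central vertices and let $M=\G(\Gamma\setminus Z)$, so that $\G=M\times\prod_{v\in Z}G_v$. Bars denote images in $\G/N$. By Proposition \ref{prop:index}, the subgroup
\[
\overline M\cap\bigcap_{v\notin Z}\overline{\G(lk(v))}
\]
has finite index in $\overline M$. It commutes with $\overline{G_v}$ for every $v\notin Z$, so it is central in $\overline M$. Therefore $\overline M$ is abelian-by-finite and, by Schur's theorem, finite-by-abelian.

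Each $v\in Z$ is one of the graphs $\Gamma_i$. As $N$ is full, $\overline{G_v}$ is a proper quotient of $G_v$, so it has both properties as well. Both properties pass to finite direct products and to quotients, and $\G/N$ is a quotient of $\overline M\times\prod_{v\in Z}\overline{G_v}$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{CL}, the central vertices are handled by identifying $\G/N$ with $B/(B\cap N)\times\G/BN$, where $B=\prod_{v\in Z}G_v$. This identification can fail. For the kernel of the map $\langle z\rangle\times F(a,b)\to\mathbb Z/4$ given by $z\mapsto2$ and $a,b\mapsto1$, both factors have order two. The last paragraph of the proof above avoids this point.
\end{remark}

\section{Corollaries of the main result}

We close with three consequences of the theorem and its proof. The first is the case that motivated \cite{CL}.

\begin{corollary}
The quotient of a right-angled Artin or Coxeter group by a finitely generated full normal subgroup is abelian-by-finite and finite-by-abelian.
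\end{corollary}

\begin{proof}
The vertex groups are cyclic, so Theorem \ref{thm:main} applies.
\end{proof}

The proof also gives an explicit bound.

\begin{corollary}
Suppose that $\Gamma$ has $d$ vertices, none of them central, and that $N$ is a full normal subgroup generated by words of total length $\ell$. Then the centre of $\G/N$ has index at most $(2\ell)^d$.
\end{corollary}

\begin{proof}
In Proposition \ref{prop:index} we may take $|P|\leq2\ell$. The central subgroup found in Theorem \ref{thm:main} is then an intersection of $d$ subgroups of index at most $2\ell$.
\end{proof}

Finally, it is enough for $N$ to lie in a finitely generated subgroup. This recovers the theorems of Schreier \cite{Schreier}, Karrass and Solitar \cite{KS57} and Baumslag \cite{Baumslag} on free groups and free products.

\begin{corollary}
Let $H$ be a finitely generated subgroup of $\G$ that contains a full normal subgroup $N$ of $\G$. For every non-central vertex $v$, the set of double cosets $\G(lk(v))\backslash\G/H$ is finite. In particular, in a free product of two nontrivial groups, a finitely generated subgroup that contains a nontrivial normal subgroup has finite index.
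\end{corollary}

\begin{proof}
In the proof of Proposition \ref{prop:index}, use words for generators of $H$ to define $P$ and to spell $x^{-1}y$. The path from $x$ to $y$ stays in $gHP$, so $gHP$ meets $\G(lk(v))$ and $\G=\G(lk(v))P^{-1}H$. If $\Gamma$ consists of two non-adjacent vertices, then $\G(lk(v))=1$ and every nontrivial subgroup is full.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{Covering theory for graphs of groups}, J. Pure Appl. Algebra 89 (1993), 3--47.

\bibitem{Baumslag} B. Baumslag, \emph{Intersections of finitely generated subgroups in free products}, J. London Math. Soc. 41 (1966), 673--679.

\bibitem{CL} M. Casals-Ruiz and J. Lopez de Gamiz Zearra, \emph{On finitely generated normal subgroups of right-angled Artin groups and graph products of groups}, arXiv:2206.12182.

\bibitem{Fox} R. H. Fox, \emph{Free differential calculus. I}, Ann. of Math. 57 (1953), 547--560.

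\bibitem{Genevois} A. Genevois, \emph{Cubical-like geometry of quasi-median graphs and applications to geometric group theory}, arXiv:1712.01618.

\bibitem{Green} E. R. Green, \emph{Graph products of groups}, PhD thesis, University of Leeds, 1990.

\bibitem{KS57} A. Karrass and D. Solitar, \emph{Note on a theorem of Schreier}, Proc. Amer. Math. Soc. 8 (1957), 696--697.

\bibitem{KS70} A. Karrass and D. Solitar, \emph{The subgroups of a free product of two groups with an amalgamated subgroup}, Trans. Amer. Math. Soc. 150 (1970), 227--255.

\bibitem{KZ} D. Kochloukova and P. Zalesskii, \emph{Finitely generated normal pro-$\mathcal C$ subgroups in right angled Artin pro-$\mathcal C$ groups}, arXiv:2305.03683.

\bibitem{LBR} A. Le Boudec and C. Reid, \emph{Lattices determined by their commensurator}, arXiv:2604.05123.

\bibitem{LM} J. Lopez de Gamiz Zearra and C. Mart\'inez-P\'erez, \emph{Around subgroups of Artin groups: derived subgroups and acylindrical hyperbolicity in the even FC-case}, arXiv:2405.16641.

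\bibitem{MinasyanOsin} A. Minasyan and D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015), 1055--1105.

\bibitem{Schreier} O. Schreier, \emph{Die Untergruppen der freien Gruppen}, Abh. Math. Sem. Univ. Hamburg 5 (1927), 161--183.

\bibitem{Schur} I. Schur, \emph{\"Uber die Darstellung der endlichen Gruppen durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. 127 (1904), 20--50.

\bibitem{Scott} P. Scott, \emph{Ends of pairs of groups}, J. Pure Appl. Algebra 11 (1977), 179--198.

\end{thebibliography}

\end{document}
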